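\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\fp}{\mathrm{f.p.}\!\int}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Kn}{\mathrm{Kn}}
\newcommand{\hK}{\hat{\bm K}}
\newcommand{\hk}{\hat{\bm k}}
\newcommand{\av}[1]{\Big\langle #1\Big\rangle_{\!\Omega}}

\begin{document}
\title{Long time tails of the charge current in arbitrary flows\\ and the failure of the Einstein relation in a Bjorken expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the leading fluctuation correction to the $U(1)$ current of a relativistic fluid with an arbitrary equation of state, in an arbitrary smooth flow and external electromagnetic field. The hydro-kinetic equations are integrated along fluid lines and sound rays. This gives a cutoff independent constitutive relation at order $3/2$ in gradients. For a conformal Bjorken expansion the heat-shear part of the conductivity tail is an elementary memory kernel, which we also extend to all orders in the electric field. It corrects the coefficients found by Martinez and Sch\"afer, the longitudinal one by a factor of almost eight. The response to a density gradient turns out to be different. The relative one-loop correction to the transverse diffusion constant does not decay as $(\tau T)^{-1/2}$. It tends to a positive constant, which we obtain in closed form, so that the Einstein relation is not restored at late times.
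\end{abstract}

\maketitle

\section{Introduction}

Relativistic fluid dynamics is the standard description of the matter produced in heavy ion collisions. At the energies of the beam energy scan this matter carries net baryon number, and predictions depend on how a conserved charge moves through a rapidly expanding fluid.

Part of this transport is due to thermal fluctuations. Products of hydrodynamic modes contribute to the current and give its correlation function a $t^{-3/2}$ tail \cite{EHL,KY}. In the constitutive relation the tail is a nonlocal term of order $3/2$ in gradients, which formally exceeds all second order terms.

In an evolving fluid such terms are best obtained from kinetic equations for the two-point functions. The method goes back to Andreev \cite{Andreev}, and Akamatsu, Mazeliauskas and Teaney used it to find the tail of the stress tensor in Bjorken flow \cite{AMT}. Martinez and Sch\"afer added a conserved charge \cite{MS}. They computed the linear response of a conformal Bjorken flow to a constant electric field, and found a correction to the conductivity of relative size $(\tau T)^{-1/2}$. An, Ba\c{s}ar, Stephanov and Yee derived the kinetic equations for general flows and equations of state without external fields, and solved them for small perturbations of a static fluid \cite{ABSY1,ABSY2}. More recent work concerns non-Gaussian correlators \cite{ABS,BS}. Fluctuation corrections in a magnetic field have been studied for static chiral media and for graphene \cite{SYY,GLKA}.

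In this work we include the electromagnetic field and solve the kinetic equations on a general background. The result is the constitutive relation (\ref{eq:main})--(\ref{eq:jd}). We then return to Bjorken flow. We find the response to an electric field with any time dependence, Eqs.~(\ref{eq:nonlin}) and (\ref{eq:kernel}), and correct the coefficients of Ref.~\cite{MS}. We also find that the conductivity tail does not determine the diffusion current. The correction to transverse diffusion, Eq.~(\ref{eq:plateau}), stays of the same order in $1/(\tau T)$ as the Navier-Stokes term. Violations of the Einstein relation are known in sheared and granular systems \cite{KF,DG}, and so is the enhancement of diffusion by thermal velocity fluctuations \cite{Donev}. To our knowledge the effect found here has not been noticed before. As in Refs.~\cite{AMT,MS,ABSY2}, we work at leading order in the hydro-kinetic (one-loop) expansion.

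Our conventions are as follows. The metric is mostly plus, $\Delta^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$ and $\nabla^\perp_\mu=\Delta_\mu^{\ \nu}\nabla_\nu$. A dot denotes $u\cdot\nabla$, the acceleration is $a^\mu=\dot u^\mu$, and the expansion rate is $\vartheta=\nabla\cdot u$. Wave vectors in the local rest frame are $\bm K=K\hK$, with $\int_{\bm K}=\int d^3K/(2\pi)^3$, and $\langle\cdots\rangle_\Omega$ is the average over directions. The symbol f.p.\ denotes the Hadamard finite part. Comparisons with Ref.~\cite{MS} refer to its arXiv version of December 2018.

\section{Hydrodynamic fluctuations of a charged fluid in an external field}
\label{sec:setup}

We start from $\nabla_\mu T^{\mu\nu}=F^{\nu\lambda}J_\lambda$ and $\nabla_\mu J^\mu=0$, with the Landau frame constitutive relations
\begin{align}
T^{\mu\nu}&=\epsilon u^\mu u^\nu+(p-\zeta\vartheta)\Delta^{\mu\nu}-2\eta\nabla^{\langle\mu}u^{\nu\rangle}+S^{\mu\nu},\\
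J^\mu&=nu^\mu+\sigma V^\mu+I^\mu,\qquad V_\mu=E_\mu-T\nabla^\perp_\mu\alpha .
\end{align}
Here $E_\mu=F_{\mu\nu}u^\nu$ and $\alpha=\mu/T$. The white noises $S^{\mu\nu}$ and $I^\mu$ obey the fluctuation-dissipation relation \cite{KMS}. The field is external and there is no anomaly.

We define
\be
H=\epsilon+p,\qquad y=n/s,\qquad f=H/s=T+\mu y ,
\ee
and use $p$ and $y$ as independent variables. This choice is regular at $n=0$. The heat mode is described by
\be
\rho\equiv\delta n-\frac nH\,\delta\epsilon=\frac{Ts}{f}\,\delta y,\qquad
\delta\alpha=\frac{\rho}{T\chi}+\alpha_p\,\delta p ,
\label{eq:rho}
\ee
where the second relation defines $\chi$, and $\alpha_p=(\partial\alpha/\partial p)_y$. In equilibrium $\rho$, $\delta p$ and $\delta u^i$ are independent, with variances $T\chi$, $v_a^2HT$ and $T/H$ (App.~\ref{app:thermo}). Here $v_a$ is the adiabatic speed of sound. Shear and heat amplitudes decay at the rates $\gamma K^2$ and $DK^2$, and the energy of a sound wave decays at the rate $\Gamma K^2$, where
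\be
\gamma=\frac\eta H,\qquad D=\frac\sigma\chi,\qquad \Gamma=\frac{\zeta+4\eta/3}{H}+\sigma v_a^2HT^2\alpha_p^2 .
\ee

The quantity we want is the diffusion current $j^\mu$. It is the part of $\langle J^\mu\rangle$ orthogonal to the Landau velocity of $\langle T^{\mu\nu}\rangle$. In the rest frame of the background it equals $\langle J^i\rangle-(n/H)\langle T^{0i}\rangle$. The ideal parts of these two fluxes are $(n+\delta n)\delta u^i$ and $(H+\delta H)\delta u^i$ to second order. Therefore
\be
\bm j=\sigma\bm V+\langle\rho\,\delta\bm u\rangle-\frac nH\langle\delta p\,\delta\bm u\rangle .
\label{eq:j2}
\ee
Fluctuation corrections to $\langle J^\mu\rangle u_\mu$ are absorbed in the definition of $n$.

Let the background vary on a scale $\ell_b$, and let $\ell\sim\gamma$ be the microscopic length. The expansion parameter is $\Kn=\ell/\ell_b$. We count $F_{\mu\nu}\sim T/\ell_b$, so that $nE\ell_b/H$ and $nB\ell_b/H$ are kept to all orders. The modes that are out of equilibrium have $K\sim(\ell\ell_b)^{-1/2}$ \cite{AMT}. For them damping competes with the background gradients, while the sound frequency is larger by $\Kn^{-1/2}$. This has three consequences at leading order:
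\begin{itemize}
\item The background obeys the ideal equations.
\item Damping and noise have the form they take in a uniform fluid.
\item Correlators between modes with different sound frequencies average to zero.
\end{itemize}
The fluctuation terms in Eq.~(\ref{eq:j2}) are then $O(\Kn^{3/2})$. Higher loops give higher fractional powers \cite{ED} and are omitted.

\section{Fluctuations around an arbitrary background}
\label{sec:lin}

The background satisfies
\be
\dot y=0,\qquad \dot p=-v_a^2H\vartheta,\qquad Ha_\mu+\nabla^\perp_\mu p=nE_\mu .
\label{eq:euler}
\ee
Leaving out damping and noise for the moment, the linearized equations are
\begin{subequations}
\begin{align}
&\delta\dot y+\delta u\cdot\nabla y=0,\label{eq:liny}\\
&\delta\dot p+\delta u\cdot\nabla p+\vartheta\,\delta(v_a^2H)+v_a^2H\,\nabla\cdot\delta u=0,\label{eq:linp}\\
&H\big(\Delta_\mu^{\ \nu}\delta\dot u_\nu+\delta u\cdot\nabla u_\mu\big)+\dot p\,\delta u_\mu+\nabla^\perp_\mu\delta p
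=\delta n\,E_\mu-\delta H\,a_\mu+n\Delta_\mu^{\ \nu}F_{\nu\lambda}\delta u^\lambda .\label{eq:linu}
\end{align}
\end{subequations}
We solve them for short waves, as in the theory of rapidly distorted flows \cite{BP,LH}.

\subsection{Sound modes}

A sound wave has $\delta y=0$ and $\delta\bm u=\hK\,\delta p/(v_aH)$ at leading order. Its wave vector $k_\mu=v_aKu_\mu+K_\mu$ follows the rays of the Hamiltonian $u\cdot k+v_a(\Delta^{\mu\nu}k_\mu k_\nu)^{1/2}$,
\be
\frac{dx^\mu}{d\lambda}=u^\mu+v_a\hat K^\mu,\qquad
\frac{Dk_\mu}{d\lambda}=-(1-v_a^2)K^\nu\nabla_\mu u_\nu-K\nabla_\mu v_a .
\label{eq:ray}
\ee
The parameter $\lambda$ is the time measured in the local rest frame. For the local frequency $v_aK=-u\cdot k$ these equations give
\be
\frac{d\ln(v_aK)}{d\lambda}=\frac{\dot v_a}{v_a}-\hat K^\mu\hat K^\nu\nabla_\mu u_\nu-v_a\hat K\cdot a .
\label{eq:freq}
\ee

To find the amplitude we multiply Eq.~(\ref{eq:linp}) by $\delta p/(v_a^2H)$, contract Eq.~(\ref{eq:linu}) with $\delta u^\mu$, and add. The magnetic force does no work. Since $\delta n=n\,\delta p/(v_a^2H)$ and $\delta H=(1+v_a^{-2})\delta p$, the terms containing $\nabla p$, $a$ and $E$ combine to
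\be
\delta p\,\delta u^\mu\Big[a_\mu+\frac{\nabla^\perp_\mu p+Ha_\mu-nE_\mu}{v_a^2H}\Big]=\delta p\,\delta u\cdot a .
\ee
The electric field thus drops out by Eq.~(\ref{eq:euler}).

Let $\mc E$ be the phase average of $\delta p^2/(2v_a^2H)+H\delta u^2/2$, to which the two terms contribute equally. Set $\nu=(\partial\ln(v_a^2H)/\partial\ln s)_y$. The terms proportional to $\vartheta$ add up to $(\nu+1-v_a^2)\vartheta\,\mc E/2=(\vartheta-\dot v_a/v_a)\,\mc E$. Comparing with Eq.~(\ref{eq:freq}) we obtain
\be
\nabla_\mu\big[\mc E(u^\mu+v_a\hat K^\mu)\big]=\mc E\,\frac{d\ln(v_aK)}{d\lambda}.
\label{eq:action}
\ee
The wave action $\mc E/(v_aK)$ is therefore conserved, as it is without a field \cite{BG,ABSY1}.

\subsection{Heat and shear modes}

These modes are carried by the fluid. We label the fluid lines by coordinates $q^i$ and let $\lambda$ be the proper time along them. Let $h_{ij}$ be the components of $\Delta_{\mu\nu}$ in these coordinates. Along a fluid line $s\sqrt h$ and the comoving wave vector $k_i$ are constant, and $K^2=h^{ij}k_ik_j$.

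At leading order $k\cdot\delta u=0$, and $\delta p$ enters only through its gradient, which enforces this constraint. The force in Eq.~(\ref{eq:linu}) is then $\rho E_\mu+\delta\epsilon\,\nabla^\perp_\mu p/H$. By the identity (\ref{eq:id}) it equals $\rho\mc F_\mu$, with
\be
\mc F_\mu=E_\mu-T\alpha_p\nabla^\perp_\mu p,\qquad V_\mu=\mc F_\mu-\frac{Ts}{f\chi}\nabla^\perp_\mu y .
\label{eq:force}
\ee

We now set $W_\mu=f\delta u_\mu$. Because $\dot f=\dot p/s$, we have $H\delta\dot u+\dot p\,\delta u=s\dot W$. The Lie derivative $\dot W_\mu+W^\nu\nabla_\mu u_\nu$ is simply $\partial_\lambda W_i$ in comoving coordinates. Restoring damping and noise, Eqs.~(\ref{eq:liny}) and (\ref{eq:linu}) become the Langevin equations
\begin{subequations}
\label{eq:NSL}
\begin{align}
\partial_\lambda\delta y&=-DK^2\delta y-\frac1f\,W\cdot\nabla y+\text{noise},\\
\partial_\lambda W_i&=-\gamma K^2W_i+\frac1f\,\Omega_{ij}W^j+\frac Tf\,\mc F_i\,\delta y-\frac{ik_i\,\delta p}{s}+\text{noise}.
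\end{align}
\end{subequations}
Here $\Omega_{ij}$ is the spatial part of the canonical vorticity $f(\nabla_\mu u_\nu-\nabla_\nu u_\mu)+yF_{\mu\nu}$.

Let $\Pi_i^{\ j}=\delta_i^j-k_ik^j/K^2$. Without damping, noise and the force $\mc F$, the solution is $W(\lambda)=U(\lambda,\lambda')W(\lambda')$, where
\be
U(\lambda,\lambda')=\Pi(\lambda)\;\mathrm T\exp\int_{\lambda'}^{\lambda}d\lambda''\,f^{-1}\Omega\,\Pi .
\label{eq:U}
\ee
Indeed, if $\partial_\lambda Z=f^{-1}\Omega\Pi Z$, then $W=\Pi Z$ is transverse and differs from $Z$ by a multiple of $k_i$. That multiple is absorbed in $\delta p$. The propagator $U$ annihilates $k_i$ and depends only on the direction of $k_i$. If $\Omega=0$ it reduces to $\Pi(\lambda)$.

\section{Evolution of the correlation functions}
\label{sec:kin}

For sound we use the density $\Phi$ of wave action in phase space. The energy per mode is $v_aK\Phi$, and it equals $T$ in equilibrium. By Eq.~(\ref{eq:action}) and Liouville's theorem, $\Phi$ changes along a ray only through damping and noise:
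\be
\frac{d\Phi}{d\lambda}=-\Gamma K^2\Big(\Phi-\frac{T}{v_aK}\Big),\qquad
\langle\delta p\,\delta\bm u\rangle=\int_{\bm K}v_a^2\,\bm K\,\Phi .
\label{eq:Phi}
\ee

For the other modes we write
\be
s\langle\delta y\,\delta y\rangle=\int_{\bm K}\mc N,\qquad
s\langle\delta y\,W_i\rangle=\int_{\bm K}\mc X_i,\qquad
s\langle W_iW_j\rangle=\int_{\bm K}\mc M_{ij}.
\ee
The factor $s\propto1/\sqrt h$ cancels the Jacobian between $k_i$ and $\bm K$. The equilibrium values are $\mc N_0=\chi f^2/(Ts)$, $\mc X_0=0$ and $\mc M_0=fT\,\Pi$. Let $\mc D$ be the time derivative at fixed $k_i$ that vanishes on tensors transported with $U$. Equations~(\ref{eq:NSL}) give
\begin{subequations}
\label{eq:kin}
\begin{align}
\partial_\lambda\mc N&=-2DK^2(\mc N-\mc N_0)-\frac2f\,\mc X\cdot\nabla y,\\
\mc D\mc X&=-(\gamma+D)K^2\mc X+\frac Tf\,\mc N\,\Pi\mc F-\frac1f\,\mc M\cdot\nabla y,\label{eq:kinX}\\
\mc D\mc M&=-2\gamma K^2(\mc M-\mc M_0)+\frac Tf\big(\mc X\otimes\Pi\mc F+\Pi\mc F\otimes\mc X\big).
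\end{align}
\end{subequations}
For $F_{\mu\nu}=0$, Eqs.~(\ref{eq:Phi}) and (\ref{eq:kin}) are the equations of Ref.~\cite{ABSY2} in comoving variables.

The two driving forces act on different correlators in Eq.~(\ref{eq:kinX}). The field acts on charge fluctuations, while the gradient is stirred by velocity fluctuations. If $\mc N=\mc N_0$ and $\mc M=\mc M_0$, the two terms combine to $(\chi f/s)\Pi V$ by Eq.~(\ref{eq:force}). This is the Einstein relation. Out of equilibrium they need not combine.

We assume local equilibrium on an initial surface, which a fluid line or a ray crosses at $\lambda_0$. The deviations from equilibrium then obey Eqs.~(\ref{eq:kin}) with zero initial data and the sources
\be
\Big(-\partial_\lambda\mc N_0,\ \ \frac{\chi f}{s}\,\Pi V,\ \ -\mc D\mc M_0\Big).
\ee
We iterate in the couplings $\mc F$ and $\nabla y$. The first iterates of the diagonal correlators are
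\begin{subequations}
\label{eq:diag}
\begin{align}
\mc N(\lambda')-\mc N_0(\lambda')&=-\int_{\lambda_0}^{\lambda'}d\lambda''\,\partial_{\lambda''}\mc N_0(\lambda'')\;e^{-2\int_{\lambda''}^{\lambda'}DK^2},\\
\mc M(\lambda')-\mc M_0(\lambda')&=-\int_{\lambda_0}^{\lambda'}d\lambda''\,\partial_{\lambda''}m(\lambda',\lambda'')\;e^{-2\int_{\lambda''}^{\lambda'}\gamma K^2},
\end{align}
\end{subequations}
where $m(\lambda',\lambda'')=U(\lambda',\lambda'')\,(fTh)(\lambda'')\,U(\lambda',\lambda'')^{T}$.

\section{Modification of the current due to fluctuations}
\label{sec:current}

Along a fluid line or a ray we write $K(\lambda')=K\kappa(\lambda')$, where $K$ is the final wave number. The ratio $\kappa$ depends only on the final direction $\hK$, and so do $U$ and the sources. In every term of the iteration the dependence on $K$ is therefore a Gaussian $e^{-K^2S}$. Its radial integral is $(4\pi S)^{-3/2}$. The exponents we need are
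\be
S_s=\int_{\lambda'}^{\lambda}\Gamma\kappa^2,\qquad
S_0=\int_{\lambda'}^{\lambda}(\gamma+D)\kappa^2,\qquad
S_D=S_0+2\int_{\lambda''}^{\lambda'}D\kappa^2,\qquad
S_\gamma=S_0+2\int_{\lambda''}^{\lambda'}\gamma\kappa^2 .
\ee
The first is taken along a ray and the others along the fluid line.

Only terms with a single time integral diverge in the ultraviolet. Equation~(\ref{eq:fp}) splits each of them into a term linear in the cutoff $\Lambda$ and a finite part.

In the sound sector the divergence is proportional to $\langle\hK\,d\ln(T/v_aK)/d\lambda\rangle_\Omega$. By Eq.~(\ref{eq:freq}) this is $v_a(\bm a+\bm\nabla^\perp T/T)/3$. The Euler equation and the relation $dp=H\,dT/T+nT\,d\alpha$ turn it into $nv_a\bm V/(3H)$. In the heat-shear sector we use $\langle\rho\,\delta u\rangle=(T/f^2)\int_{\bm K}\mc X$ and $\langle\Pi\rangle_\Omega=2/3$. Both divergences are thus proportional to $\bm V$, and they renormalize the conductivity:
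\be
\sigma_R=\sigma+\frac{\Lambda}{6\pi^2}\Big[\frac{2T\chi}{H(\gamma+D)}+\frac{n^2v_a^2T}{H^2\Gamma}\Big].
\ee
From now on all coefficients are the renormalized ones.

Collecting the finite terms we arrive at the general result
\be
\bm j=\sigma\bm V+\Delta\bm j_s+\Delta\bm j_d ,
\label{eq:main}
\ee
where the sound and heat-shear contributions are
\begin{align}
\Delta\bm j_s={}&\frac{nv_a^2}{H}\av{\hK\;\fp_{\lambda_0}^{\lambda}\frac{d\lambda'}{(4\pi S_s)^{3/2}}\,\frac{d}{d\lambda'}\Big(\frac{T}{v_a\kappa}\Big)},
\label{eq:js}\\
\Delta\bm j_d={}&\frac{T}{f^2}\av{\fp_{\lambda_0}^{\lambda}d\lambda'\,\frac{\chi'f'}{s'}\,\frac{U(\lambda,\lambda')V'}{(4\pi S_0)^{3/2}}}\nonumber\\
&+\frac{T}{f^2}\av{\int_{\lambda_0}^{\lambda}\frac{d\lambda'}{f'}\int_{\lambda_0}^{\lambda'}d\lambda''\;U(\lambda,\lambda')
\Big[\frac{\partial_{\lambda''}m\cdot\nabla y'}{(4\pi S_\gamma)^{3/2}}-\frac{T'\mc F'\,\partial_{\lambda''}\mc N_0}{(4\pi S_D)^{3/2}}\Big]}+\bm R .
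\label{eq:jd}
\end{align}
Primed quantities are evaluated at $\lambda'$, and $\bm R$ is the sum of the higher iterates.

Each higher iterate leaves $\mc X$ and returns to it, through either $\mc N$ or $\mc M$. It therefore contains both $\mc F$ and $\nabla y$, and it is at least cubic in the driving forces. Hence $\bm R$ vanishes identically in two important cases:
\begin{itemize}
\item $y$ is uniform, with any flow, field and equation of state.
\item $\mc F=0$, with any profile of $y$. This includes every flow of a conformal fluid without a field, since then $\alpha_p=0$.
\end{itemize}
In all other cases the series for $\bm R$ converges absolutely. On a finite time interval the propagators, couplings and sources are bounded. The term with $N\geq1$ couplings is an ordered integral over $N+1$ times. If $\lambda_N$ is the earliest of them, then $S\geq c\,(\lambda-\lambda_N)$ for some $c>0$. The term is thus bounded by $C^{N+1}\int d\lambda_N\,(\lambda-\lambda_N)^{N-3/2}/N!$, which is summable over $N$.

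\section{Long time tails: static background}

As a check we take a uniform fluid in a constant magnetic field, and work to first order in a uniform $\bm V$. Then $\kappa=1$ on the fluid line. Over a time $t$ the propagator rotates $\Pi\bm V$ about $\hK$ by the angle $z\,\hK\cdot\hat{\bm B}$, where $z=nBt/H$. The angular averages are spherical Bessel functions, and we obtain
\be
\Delta\bm j=\fp_0^\infty\!\frac{dt}{(4\pi t)^{3/2}}\bigg\{\frac{T\chi}{H(\gamma+D)^{3/2}}
\Big[\frac{2j_1(z)}{z}\bm V_\parallel+\Big(j_0(z)-\frac{j_1(z)}{z}\Big)\bm V_\perp+j_1(z)\,\bm V\times\hat{\bm B}\Big]
+\frac{n^2v_a^2T}{3H^2\Gamma^{3/2}}\bm V\bigg\}.
\ee
Here $\bm V$ is evaluated a time $t$ earlier. Fluctuations thus produce a Hall current in the Landau frame, which first order hydrodynamics lacks. For $B=0$ we find
\be
\Delta\sigma(\omega)=-\frac{\sqrt{-i\omega}}{12\pi}\Big[\frac{2T\chi}{H(\gamma+D)^{3/2}}+\frac{n^2v_a^2T}{H^2\Gamma^{3/2}}\Big],
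\ee
which is the known tail \cite{EHL,ABSY2}. The sound term of Ref.~\cite{MS} is larger in magnitude by a factor $1/v_a^2=3$.

\section{Long time tails: Bjorken expansion}
\label{sec:bj}

We now specialize to a conformal fluid. Then $\mc F=E$, $v_a^2=1/3$ and $\Gamma=4\gamma/3$. The combinations $\chi f/s$ and $\mc N_0$ depend only on $y$, so they are constant along fluid lines. In Milne coordinates $(\tau,\bm x_\perp,\varsigma)$ the unperturbed flow has $T,f\propto\tau^{-1/3}$ and $\gamma,D\propto\tau^{1/3}$. We write $t=\tau'/\tau$ and $x=t^{2/3}$, with initial values $t_0$ and $x_0$. Quantities without an argument are taken at the final time.

\subsection{Response to an electric field}

Let $y$ be uniform and apply a gauge potential $A_i(\tau)$. At $n\neq0$ the field accelerates the fluid. The exact ideal solution is
\be
fu_i+yA_i=\text{const},\qquad s\,\tau\,u^\tau=\text{const}.
\label{eq:tilt}
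\ee
To see this, note that for uniform $y$ the Euler equation states that $u$ annihilates the exterior derivative of $fu_\mu+yA_\mu$. By Eq.~(\ref{eq:tilt}) this one-form is closed. It also follows that $\Omega=0$. Moreover $h_{ij}=g_{ij}+u_iu_j$ and $d\lambda=d\tau/u^\tau$.

Only the first line of Eq.~(\ref{eq:jd}) survives. Its exponent is $k_ib^{ij}k_j$, with $b^{ij}=\int_{\lambda'}^\lambda(\gamma+D)h^{ij}$. Using $K^{-2}=\int_0^\infty dw\,e^{-wK^2}$ in the projector we find
\be
\Delta\bm j_d=\frac{T\chi}{H}\;\fp_{\lambda_0}^{\lambda}d\lambda'\,\frac{(1-\mathsf L)\,\bm E'}{\sqrt{\det(4\pi b)}},\qquad
\mathsf L=\frac12\int_0^\infty dw\,(b+w)^{-1}\sqrt{\frac{\det b}{\det(b+w)}} .
\label{eq:nonlin}
\ee
Here $b$ and the comoving components $E_i(\lambda')$ are expressed in a frame that is orthonormal at the final time. The matrix $\mathsf L$ is the depolarization tensor of an ellipsoid with squared semi-axes $b$. Equation~(\ref{eq:nonlin}) holds to all orders in $nE\tau/H$. It also applies to any other conformal flow with uniform $y$ and $\Omega=0$.

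To first order in the field, $b=(\gamma+D)\tau\,\mathrm{diag}(b_\perp,b_\perp,b_z)$ with
\be
b_\perp=\tfrac34(1-x^2),\qquad b_z=\tfrac32(x^{-1}-1).
\ee
The ellipsoid is prolate. Its eccentricity $e$ and its longitudinal depolarization factor are
\be
e^2=1-\frac{b_\perp}{b_z}=(1-x)\Big(1+\frac x2\Big),\qquad \mathsf L_z=\frac{1-e^2}{e^3}\,(\mathrm{artanh}\,e-e).
\ee
In orthonormal components, $a=\perp,z$, we obtain
\begin{subequations}
\label{eq:kernel}
\begin{gather}
\Delta j_{d,a}=\frac{T\chi\tau}{H\,[4\pi(\gamma+D)\tau]^{3/2}}\;\fp_{t_0}^1dt\;\mc K_a(t)\,E_a(t\tau),\\
\mc K_\perp=\frac{1+\mathsf L_z}{2\,b_\perp\sqrt{b_z}},\qquad \mc K_z=\frac{t\,(1-\mathsf L_z)}{b_\perp\sqrt{b_z}} .
\end{gather}
\end{subequations}
The factor $t$ in $\mc K_z$ arises from $E_\varsigma(\tau')=\tau'E_z(\tau')$.

For $t\to0$ we have $\mc K_\perp\to(2/3)^{3/2}t^{1/3}$ and $\mc K_z\to2(2/3)^{3/2}t^{4/3}$. At $n=0$ the sound term vanishes. The current left behind by a field pulse then decays as $\tau^{-2}$ in the transverse plane and as $\tau^{-3}$ along the beam, in place of the static power $-3/2$.

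For a constant field and $t_0\to0$ the integrals in Eq.~(\ref{eq:kernel}) are $-C_aE_a$. In App.~\ref{app:int} we show that
\be
1.900<C_\perp<1.903,\qquad 2.737<C_z<2.740 .
\label{eq:C}
\ee
Thus $C_a/(4\pi)^{3/2}\simeq0.0427$ and $0.0615$. Reference~\cite{MS} has $0.03558$ and $0.008$.

The difference can be traced to the kinetic equations. The heat density $\delta q=Tn\,\delta(s/n)$ of a comoving mode is diluted as $\tau^{-4/3}$. The momentum density $sW$ is diluted at the rates $1/\tau$ and $(1+\sin^2\theta)/\tau$ for the two shear polarizations, where $\theta$ is the polar angle of $\bm K$. The mixed correlators are therefore diluted at the rates $7/(3\tau)$ and $(7/3+\sin^2\theta)/\tau$. The rates used in Ref.~\cite{MS} are $2/\tau$ and $2(1+\sin^2\theta)/\tau$. For the first polarization this amounts to an extra factor $t^{-1/3}$. If we insert that factor, our integral gives $-\pi/[2\sqrt3\,(4\pi)^{3/2}]=-0.02036$. This reproduces the value $-1.60744/(8\pi^2)$ of their Appendix C.

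\subsection{The sound contribution}
\label{sec:sound}

On the background (\ref{eq:tilt}) the components $k_x$, $k_y$ and $k_\varsigma$ are constant along rays. Equation~(\ref{eq:js}) is then an explicit quadrature at any field strength. We give its linearization in the drift velocity $\bm u(t)$.

Let $\bm k(t)$ be the wave vector in the Milne frame, with final direction $\hk$ and final polar angle $\theta$. Define
\be
r=\Big(\sin^2\theta+\frac{\cos^2\theta}{t^2}\Big)^{1/2},\quad g=\frac{t^{-1/3}}{r},\quad
\xi=v_a\,\bm u(t)\cdot\hk(t),\quad Q=\int_t^1dt'\,t'^{1/3}r^2,\quad \bar\xi=\frac1Q\int_t^1dt'\,t'^{1/3}r^2\xi .
\ee
To first order, $K=|\bm k|(1-\xi)$ and $d\lambda=(1-\xi)\,d\tau$. With $\xi_1=\xi(1)$ it follows that
\be
\kappa=r(1-\xi+\xi_1),\qquad S_s=\Gamma\tau Q\,(1-3\bar\xi+2\xi_1),\qquad \hK=(1+\xi_1)\hk-v_a\bm u(1).
\ee
The solid angles are related by $d\Omega_K=(1+2\xi_1)\,d\Omega_k$. The zeroth order vanishes by parity, and the first order is
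\be
\Delta\bm j_s=\frac{nv_aT}{H(4\pi\Gamma\tau)^{3/2}}
\av{\fp_{t_0}^1\frac{dt}{Q^{3/2}}\Big\{\hk\,\partial_t(g\xi)+\Big[\big(\tfrac92\bar\xi-\xi_1\big)\hk-v_a\bm u(1)\Big]\partial_tg\Big\}} .
\label{eq:sound}
\ee
This term depends on the history of the drift, which is not included in Ref.~\cite{MS}.

For a constant field and $t_0\to0$, Eq.~(\ref{eq:tilt}) gives $u_\perp=(nE_\perp\tau/H)\,t^{4/3}$ and $u_z=(nE_z\tau/2H)\,t^{4/3}$. Linear response therefore requires $nE\tau\ll H$. The integral converges at $t\to0$, because $Q$ is bounded below there, $\xi$ and $t\partial_t\xi$ are bounded, and
\be
|\partial_tg|\leq\frac{2g}{3t},\qquad\langle g\rangle_\Omega=O\big(t^{2/3}\ln(1/t)\big).
\label{eq:gbound}
\ee
So $\Delta j_s/(\sigma E)$ is of order $(\tau T)^{-1/2}$, like the heat-shear term. We have not evaluated the two pure numbers defined by Eq.~(\ref{eq:sound}). Relative to the heat-shear term they multiply $n^2v_a^2/(\chi H)$. For a free three-flavor plasma at small density this factor is $\mu_B^2/(19\pi^2T^2)$.

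\subsection{Response to a density gradient}
\label{sec:grad}

We now set $F_{\mu\nu}=0$ and let $y$ vary in space. In an ideal conformal fluid $p$ and $u^\mu$ evolve independently of $y$, so the flow is still Bjorken's. The comoving gradient of $y$ is constant in time. Hence $\bm V=-T\bm\nabla^\perp\alpha$ has $V_\perp\propto\tau^{-1/3}$ and $V_z\propto\tau^{-4/3}$. We work to first order in the gradient and take $x_0\to0$.

The sound term remains of relative order $(\tau T)^{-1/2}$. A ray moves by at most $v_a\tau$ in $\bm x_\perp$ and by at most $v_a\ln(1/t)$ in $\varsigma$. The gradient therefore changes $T$ and $\Gamma$ along it by a relative amount $O(\tau|\nabla y|[1+\ln(1/t)])$. By Eq.~(\ref{eq:gbound}) the integral still converges at $t\to0$.

In the heat-shear term, $\mc M$ is diagonal in the basis of the azimuthal and polar polarizations, $l=1,2$. Since $U=\Pi$, the orthonormal component $W_1$ is constant, while $W_2\propto1/(tr)$. The ratios $\mc R_l=\mc M_{ll}/(fT)$ follow from Eq.~(\ref{eq:diag}):
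\be
\mc R_l(x')=1-\int_{x_0}^{x'}dx''\,\frac{\partial_{x''}Y_l(x'')}{Y_l(x')}\,e^{-2\int_{\tau''}^{\tau'}\gamma K^2},\qquad
Y_1=\frac1x,\quad Y_2=x^2\sin^2\theta+\frac{\cos^2\theta}{x}.
\label{eq:R}
\ee
After the azimuthal average, Eq.~(\ref{eq:jd}) reads
\be
\Delta j_{d,a}=\frac{3T\chi\tau}{2H}\,V_a\;\fp_{x_0}^1dx'\int_{\bm K}e^{-\int_{\tau'}^{\tau}(\gamma+D)K^2}\times
\begin{cases}\frac12\big(\mc R_1+\cos^2\theta\,\mc R_2\big), & a=\perp,\\[2pt] \sin^2\theta\,\mc R_2, & a=z.\end{cases}
\label{eq:grad}
\ee
The first term of Eq.~(\ref{eq:R}) gives back Eq.~(\ref{eq:kernel}) with $E$ replaced by $V$, and this converges as $x_0\to0$. In the second term the total Gaussian is $\exp(-\beta_\perp K_\perp^2-\beta_zK_z^2)$, with
\begin{subequations}
\begin{align}
\beta_\perp&=\tfrac34\tau\big[(\gamma+D)(1-x'^2)+2\gamma(x'^2-x''^2)\big],\\
\beta_z&=\tfrac32\tau\big[(\gamma+D)(1/x'-1)+2\gamma(1/x''-1/x')\big].
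\end{align}
\end{subequations}
The region $x''>1/2$ gives a finite contribution that does not depend on $x_0$. For $x''\leq1/2$ we have $\beta_\perp\geq c\gamma\tau$ and $\beta_z\geq\frac34\gamma\tau/x''$, with a constant $c>0$.

We first show that the polar mode converges. We have $-\partial_xY_2=\cos^2\theta/x^2-2x\sin^2\theta$. The second piece, divided by $Y_2(x')$, is at most $2x''/x'^2$ in modulus, which is integrable. For the first piece we use $Y_2\geq(x^2\sin^2\theta)^{3/5}(\cos^2\theta/x)^{2/5}$ and $Y_2\geq\cos^2\theta/x$. They give
\be
\frac{\sin^2\theta\cos^2\theta}{Y_2(x')},\ \ \frac{\cos^4\theta}{Y_2(x')}\ \leq\ x'^{-4/5}\,\Big|\frac{K_z}{K_\perp}\Big|^{6/5}.
\ee
The Gaussian integral of $|K_z/K_\perp|^{6/5}$ is proportional to $\beta_\perp^{-2/5}\beta_z^{-11/10}=O(x''^{11/10})$. The integrand is thus $O(x'^{-4/5}x''^{-9/10})$, which is integrable. All convergent terms are of order $(\tau T)^{-1/2}$ relative to $\sigma V$.

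The azimuthal mode does not converge. Its contribution is
\be
\frac{3T\chi\tau}{4H(4\pi)^{3/2}}\,V_\perp\int_{x_0}^1dx'\,x'\int_{x_0}^{x'}\frac{dx''}{x''^2\,\beta_\perp\sqrt{\beta_z}} .
\label{eq:T1}
\ee
We replace $\beta_z$ by $3\gamma\tau/x''$, and $\beta_\perp$ by its value at $x''=0$. The relative error is $O(x''/x')$, so the integrand changes by an integrable term $O(x''^{-1/2})$. The $x''$ integral now gives $2x_0^{-1/2}$, up to terms that stay finite. The remaining integral is
\be
\int_0^1\frac{2x'\,dx'}{(\gamma+D)+(\gamma-D)x'^2}=\frac{1}{\gamma-D}\ln\frac{2\gamma}{\gamma+D}.
\ee
We divide by $\sigma V_\perp=\chi DV_\perp$. The factor $T/[H\gamma D\sqrt{\gamma\tau}]$ scales as $\tau^{-1/3}$, and this cancels against $x_0^{-1/2}=(\tau/\tau_0)^{1/3}$. We conclude that
\be
\boxed{\;
\begin{gathered}
j_\perp=\sigma V_\perp\big[1+\delta_0+O\big((\tau T)^{-1/2}\big)\big],\qquad j_z=\sigma V_z\big[1+O\big((\tau T)^{-1/2}\big)\big],\\[2pt]
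\delta_0=\left.\frac{T}{(4\pi)^{3/2}\,HD\sqrt{3\gamma\tau}}\;\frac{1}{\gamma-D}\ln\frac{2\gamma}{\gamma+D}\;\right|_{\tau=\tau_0}.
\end{gathered}\;}
\label{eq:plateau}
\ee
The constant $\delta_0$ is positive for all $\gamma,D>0$, and it is of order $(\tau_0T_0)^{-1/2}$.

An electric field with the same time dependence as $V_\perp$ produces no such term, by Eq.~(\ref{eq:kernel}) and Sect.~\ref{sec:sound}. At late times the transverse diffusion constant therefore tends to $(1+\delta_0)\,\sigma/\chi$, while the conductivity tends to $\sigma$.

The effect does not rely on the fluctuations present at $\tau_0$. These contribute $(x'/x_0)\exp(-2\int_{\tau_0}^{\tau'}\gamma K^2)$ to $\mc R_1$. In Eq.~(\ref{eq:T1}) this term yields $x_0^{-1/2}$ out of the total $2x_0^{-1/2}$. If the velocity starts with no fluctuations at all, the noise alone still gives $\delta_0/2$.

The mechanism is the following. Diffusion in rapidity freezes out, because $\int d\tau\,\gamma/\tau^2$ converges. Transverse momentum deposited at early times stays in its rapidity slice, where it forms two-dimensional eddies. These are the fluctuations that were found in Ref.~\cite{AMT} to correct the transverse pressure. They stir a density gradient. An electric field acts instead on the charge fluctuations, and in a conformal expansion those remain in equilibrium.

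\section{Conclusions}

We have obtained the order $3/2$ term in the charge current for any smooth flow, equation of state and external field. When $y$ is uniform or $\mc F=0$, it consists of a ray integral and at most a double integral along the fluid line. In the general case these are the first terms of an absolutely convergent series. Table~\ref{tab} summarizes the results for a conformal Bjorken expansion.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & Ref.~\cite{MS} & This work\\ \hline\hline
Electric field & constant, first order & any history, all orders\\ \hline
Heat-shear coefficient, transverse & $0.03558$ & $0.0427$\\ \hline
Heat-shear coefficient, longitudinal & $0.008$ & $0.0615$\\ \hline
Current after a pulse at $n=0$ & not computed & $\tau^{-2}$ (transverse), $\tau^{-3}$ (longitudinal)\\ \hline
Relative correction to transverse diffusion & not distinguished from $\Delta\sigma/\sigma$ & tends to $\delta_0>0$\\ \hline
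\end{tabular}
\caption{\label{tab}Fluctuation corrections in Bjorken flow. The coefficients are $-\Delta j_d/E$ for a constant field, in units of $(T\chi\tau/H)[(\gamma+D)\tau]^{-3/2}$.}
\end{table}

To estimate the size of the plateau we take $n=0$ and $D=\gamma=1/(4\pi T)$. Equation~(\ref{eq:plateau}) then becomes
\be
\delta_0=\frac{2\pi\,T^3/s}{\sqrt{3\tau_0T_0}} .
\ee
For $s/T^3=19\pi^2/9$ and $\tau_0T_0=1$ this is about $0.17$. The number is only indicative, since the expansion parameter is not small and the plateau is approached as $(\tau_0/\tau)^{1/3}$.

Equation~(\ref{eq:plateau}) describes the large $\tau/\tau_0$ behavior of the leading term in $1/(\tau_0T_0)$. We have not shown that higher loops are uniformly small as $\tau/\tau_0\to\infty$, and it would be interesting to settle this. The sound coefficients in Eq.~(\ref{eq:sound}) also remain to be evaluated. Finally, for a non-conformal equation of state $\mc N_0$ varies along fluid lines. The last term in the bracket of Eq.~(\ref{eq:jd}) then contributes, and it should become important as the fluid approaches a critical region.

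\appendix

\section{Thermodynamic relations}
\label{app:thermo}

The first law and $H=Ts+\mu n$ give $df=\mu\,dy+dp/s$ and $H\delta n-n\,\delta\epsilon=Ts^2\delta y$. The second relation is the first part of Eq.~(\ref{eq:rho}). The first implies the Maxwell relation $\mu_p=-s_y/s^2$, where subscripts denote derivatives in the variables $(p,y)$. From $T=f-\mu y$ we get $T_p=1/s-y\mu_p$, and hence $T^2\alpha_p=f\mu_p-\mu/s$. At fixed pressure $\delta\epsilon=\delta(fs)=(s\mu+fs_y)\,\delta y=-s^2T^2\alpha_p\,\delta y$. Adding the adiabatic variation we find
\be
\delta\epsilon=\frac{\delta p}{v_a^2}-HT\alpha_p\,\rho .
\label{eq:id}
\ee

The second variation of the entropy is
\be
-\delta^2s=\delta\alpha\,\delta n-\delta(1/T)\,\delta\epsilon=\rho\,\delta\alpha+\frac{\delta\epsilon\,\delta p}{HT}=\frac{\rho^2}{T\chi}+\frac{\delta p^2}{v_a^2HT}.
\ee
This gives the scalar variances quoted in Sect.~\ref{sec:setup}. The velocity variance follows from the kinetic energy $H\delta u^2/2$.

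In a uniform fluid the Ohmic current contributes $\sigma T\nabla^2\delta\alpha$ to $\partial_t\rho$ and nothing to $\partial_t\delta\epsilon$. By Eq.~(\ref{eq:id}) it contributes $v_a^2HT\alpha_p\,\sigma T\nabla^2\delta\alpha$ to $\partial_t\delta p$. The diagonal terms give $D$ and the last term of $\Gamma$. In the notation of Ref.~\cite{MS}, $\rho=-\delta q/w$ and $\chi=Tc_p/w^2$, with $w=H/n$.

\section{Finite parts and the coefficients $C_a$}
\label{app:int}

Let $\varphi$ be smooth, and let $S$ increase into the past, with $S=d\,(\lambda-\lambda')+O((\lambda-\lambda')^2)$ and $d>0$. Then
\be
\int_{K<\Lambda}\frac{d^3K}{(2\pi)^3}\int_{\lambda_0}^{\lambda}d\lambda'\,\varphi\,e^{-K^2S}
=\av{\frac{\Lambda\,\varphi(\lambda)}{2\pi^2d}+\fp_{\lambda_0}^\lambda\frac{d\lambda'\,\varphi}{(4\pi S)^{3/2}}}+O(\Lambda^{-1}).
\label{eq:fp}
\ee
To prove this, write $\varphi\,d\lambda'=\psi(S)\,|dS|$, with $\psi=0$ beyond $S(\lambda_0)$. The time integral is $\psi(0)/K^2+\int_0^\infty dS\,[\psi-\psi(0)]\,e^{-K^2S}$. The first term gives the linear divergence. The second is $O(K^{-4})$ and integrates to $\int_0^\infty dS\,[\psi-\psi(0)](4\pi S)^{-3/2}$, which is the finite part in the variable $S$. A smooth change of variable re-expands the divergent term in half-integer powers only, so the finite part does not depend on the variable used.

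For the coefficients $C_a$ we use
\be
\frac{dt}{b_\perp\sqrt{b_z}}=\sqrt{\frac83}\;\frac{x\,dx}{(1+x)(1-x)^{3/2}},\qquad
\mathsf L_z=\frac{x(1+x)}{2}\sum_{m\geq0}\frac{e^{2m}}{2m+3}.
\ee
This gives
\be
C_\perp=-\sqrt{\tfrac23}\,\big[I(1)+\tfrac12J(2)\big],\qquad C_z=-\sqrt{\tfrac23}\,\big[2I(\tfrac52)-J(\tfrac72)\big],
\ee
where
\be
I(a)=\fp_0^1\frac{x^a\,dx}{(1+x)(1-x)^{3/2}},\qquad J(a)=\sum_{m\geq0}\frac{P_m(a)}{2m+3},\qquad
P_m(a)=\sum_{j=0}^m\binom mj\frac{\mathrm B(a+j+1,m-\frac12)}{2^j},
\ee
and $\mathrm B$ is Euler's beta function. Elementary integration gives $I(0)=-1+\ln(1+\sqrt2)/\sqrt2$ and $I(-\frac12)=\pi/\sqrt8$. The recursion $I(a)+I(a+1)=\mathrm B(a+1,-\frac12)$ then yields
\be
I(1)=-1-\frac{\ln(1+\sqrt2)}{\sqrt2},\qquad I(\tfrac52)=-\frac\pi2\Big(1+\frac1{\sqrt2}\Big).
\ee
The first seven terms of the series are
\begin{center}
\begin{tabular}{c|rrrrrrr}
$m$ & 0 & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
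$P_m(2)$ & $-5.3333$ & $1.5238$ & $0.2724$ & $0.1066$ & $0.0547$ & $0.0325$ & $0.0211$\\
$P_m(7/2)$ & $-6.8722$ & $1.2456$ & $0.1630$ & $0.0502$ & $0.0212$ & $0.0107$ & $0.0060$
\end{tabular}
\end{center}
Their partial sums for $J(2)$ and $J(\frac72)$ are $-1.4134$ and $-2.0096$.

All $P_m$ with $m\geq1$ are positive, and summing the geometric series in $e^2$ gives $\sum_mP_m(a)=2I(a-1)$. The remainder of $J(a)$ therefore lies between $0$ and $[2I(a-1)-\sum_{m\leq6}P_m(a)]/17$. This upper bound is less than $0.0045$ for $a=2$ and less than $0.0008$ for $a=7/2$, which proves Eq.~(\ref{eq:C}).

\end{document}
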